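\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\e}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\ov}{\overline v}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Id}{Id}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title[Spectral anisotropy and slice energy]{Spectral anisotropy, slice energy and global solutions of the three-dimensional Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a divergence free vector field whose horizontal slices have $L^2$ norm at most $M$ generates a global smooth solution of the three-dimensional Navier-Stokes equations if its vertical derivative is less than $\exp(-CM^2)$ in the largest scale-invariant space. No other norm of the data is involved. This applies in particular to data whose frequencies lie within an angle $\exp(-CM^2)$ of a plane. We also study the sum of such a field and of arbitrary data in $\dot H^{1/2}$. Finally we show that the size $\exp(-CM^2)$ is optimal, up to the value of $C$, for the solution to remain almost two-dimensional.
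\end{abstract}

\keywords{Navier-Stokes equations, large global solutions, anisotropy, instability.}

\maketitle

\section{Introduction}

This article addresses the following question: how close to two-dimensional should a large initial velocity be, in order that the flow stay smooth and almost two-dimensional for all times? The equations are
\[
(NS)\ \left\{\begin{array}{l}
\partial_tu+u\cdot\nabla u-\Delta u=-\nabla p\quad\mbox{in}\quad\R^+\times\R^3\\
\dive u=0\\
u_{|t=0}=u_0.
\end{array}\right.
\]
Points are written $x=(x_h,x_3)$ and vector fields $u=(u^h,u^3)$. We set $L^q_vL^p_h=L^q(\R_{x_3};L^p(\R^2_{x_h}))$ and, for $s>0$,
\[
\|f\|_{\dot C^{-s}}=\sup_{t>0}t^{\frac s2}\|e^{t\Delta}f\|_{L^\infty}.
\]

Data which are small in $\dot H^{\frac12}$ (H.~Fujita and T.~Kato~\cite{fk}), or only in $BMO^{-1}$ (H.~Koch and D.~Tataru~\cite{kt}), generate global smooth solutions. All the Banach spaces of distributions invariant under translations and under the scaling of $(NS)$ embed in $\dot C^{-1}$. Likewise $\dot C^{-2}$ gives the weakest invariant norm for a first derivative of the data. We denote by $\cG$ the set of divergence free fields of $\dot H^{\frac12}(\R^3)$ whose Fujita-Kato solution is global.

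Large global solutions can be built from the two-dimensional theory. On the torus, a two-dimensional flow of $L^2$ norm $M$ is stable under perturbations of size $\exp(-CM^2)$ in $H^{\frac12}$; see D.~Iftimie~\cite{iftimie}, and also I.~Gallagher~\cite{gallagher}. In $\R^3$ the two-dimensional flow has to change with $x_3$. J.-Y.~Chemin and I.~Gallagher~\cite{cg} proved that
\begin{equation}\label{slow}
(v_0^h+\e w_0^h,w_0^3)(x_h,\e x_3),\qquad \dive_hv_0^h=\dive w_0=0,
\end{equation}
belongs to $\cG$ for smooth, suitably decaying profiles and small $\e$; see~\cite{bcg,cgz,cz} for further developments. J.-Y.~Chemin, I.~Gallagher and C.~Mullaert~\cite[Theorem~3]{cgm} replaced the form~\eqref{slow} by the spectral condition
\begin{equation}\label{cone}
\operatorname{Supp}\widehat v_0\subset\{\xi\in\R^3:\ |\xi_3|\le\e|\xi_h|\}.
\end{equation}
They assume that $v_0$ is bounded in $L^\infty_v\dot H^s_h$ and $\sqrt\e\,v_0$ in $L^2_v\dot H^s_h$, uniformly in $\e$, for every $s\ge-1$. They conclude that $v_0\in\cG$ for small $\e$, and that $u_0+v_0\in\cG$ if moreover $u_0\in\cG$ and $v_0(\cdot,0)$ is small in $L^2(\R^2)$.

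The closest later results we know of ask that $\partial_3u_0$ be small. Y.~Liu and P.~Zhang~\cite{lz} measure it in $L^2_v\dot H^{-1/2}_h$. Their threshold involves several norms of $u_0$, of positive and negative order, and is at least doubly exponential in $\|u_0^h\|^4_{L^\infty_vL^2_h}$. Y.~Liu, M.~Paicu and P.~Zhang~\cite{lpz} measure $|D_h|^{-1}\partial_3u_0$ in a Besov space $\mathcal B^{0,\frac12}$ contained in $L^\infty_vL^2_h$. Their threshold depends on the profile of $u_0^h$, and its explicit version is triply exponential in $\|u_0^h\|_{L^2}\|\partial_3u_0^h\|_{L^2}$, a quantity which dominates $\|u_0^h\|^2_{L^\infty_vL^2_h}$. In both works the small norm controls $\|\partial_3u_0\|_{\dot C^{-2}}$.

Our main result keeps only the energy of the slices and the weakest invariant norm of $\partial_3u_0$, and relates them by a single exponential.

\begin{thm}\label{main}
There is a constant $C_0$ with the following property. Let $M\ge1$, let $0<\e\le\exp(-C_0M^2)$, and let $u_0$ be a divergence free vector field such that
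\[
\|u_0\|_{L^\infty_vL^2_h}\le M\quad\mbox{and}\quad\|\partial_3u_0\|_{\dot C^{-2}}\le\e.
\]
Then $(NS)$ has a global mild solution, smooth for $t>0$, which satisfies for all $t>0$
\begin{equation}\label{mainest}
\|u(t)\|_{L^\infty_vL^2_h}+\sqrt t\,\|u(t)\|_{L^\infty}\le e^{C_0M^2}\quad\mbox{and}\quad t\,\|\partial_3u(t)\|_{L^\infty}\le\e^{\frac1{36}}.
\end{equation}
If $u_0$ also belongs to $\dot H^{\frac12}$, then $u$ is the Fujita-Kato solution and $u_0\in\cG$.
\end{thm}

No decay in $x_3$ is required, and the energy may be spread over arbitrarily many scales. For instance, the data~\eqref{slow} with Schwartz profiles may be multiplied by $c\,|\log\e|^{\frac12}$. The exponent $1/36$ has not been optimized. Let us mention that~\cite{lpz} also treats the equations without vertical viscosity and allows $u_0^3$ to be measured in a norm of negative order. We do not pursue these directions, nor the ill-prepared data of~\cite{cgp}.

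We turn to sums of data. Let $\ov_0(x_h)$ be a divergence free field in $L^2(\R^2;\R^3)$. It generates a unique solution $\ov(t,x_h)$ of $(NS)$ in $L^\infty(\R^+;L^2(\R^2))\cap L^2(\R^+;\dot H^1(\R^2))$. The field $\ov+w$ solves $(NS)$ with data $\ov_0+u_0$ when
\[
(P)\qquad\partial_tw-\Delta w+\PP\dive(w\otimes w+w\otimes\ov+\ov\otimes w)=0,\qquad w_{|t=0}=u_0,
\]
where $\PP$ is the Leray projector. For $0<T\le\infty$ we set $E_T=C_b([0,T[;\dot H^{\frac12})\cap L^2(]0,T[;\dot H^{\frac32})$.

\begin{thm}\label{sum}
Let $(v_{0,n})$ be a sequence of divergence free fields of $\dot H^{\frac12}$, bounded in $L^\infty_vL^2_h$, such that $\partial_3v_{0,n}\to0$ in $\dot C^{-2}$ and $v_{0,n}\to\ov_0$ in the sense of distributions. Let $u_0\in\dot H^{\frac12}$ be divergence free, and assume that $(P)$ has a solution $w\in E_T$. Then for large $n$ the solutions $v_n$ and $u_n$ of $(NS)$ with data $v_{0,n}$ and $u_0+v_{0,n}$ exist on $[0,T[$, and
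\[
\lim_{n\to\infty}\ \sup_{0<t<T}\sqrt t\,\|(u_n-v_n-w)(t)\|_{L^\infty}=0.
\]
In particular, if $T=\infty$ then $u_0+v_{0,n}\in\cG$ for large $n$.
\end{thm}

The limit $\ov_0$ is automatically independent of $x_3$, and it need not be small. The assumption on $(P)$ is the natural one: if $w$ becomes unbounded at a finite time, the theorem shows that $\sqrt t\,u_n$ admits no uniform bound. Theorems~\ref{main} and~\ref{sum} give the following form of~\cite[Theorem~3]{cgm}, in which a single one of the bounds assumed there is kept.

\begin{corol}\label{corcone}
Let $M\ge1$ and let $v_0\in\dot H^{\frac12}$ be a divergence free field satisfying~\eqref{cone} and $\|v_0\|_{L^\infty_vL^2_h}\le M$. If $\e\le\exp(-CM^2)$, where $C$ is an absolute constant, then $v_0\in\cG$.

Moreover, for $u_0\in\cG$ there are $c_0>0$, depending only on $u_0$, and $\e_0>0$, depending only on $u_0$ and $M$, such that $u_0+v_0\in\cG$ whenever $\e\le\e_0$ and $\|v_0(\cdot,0)\|_{L^2(\R^2)}\le c_0$.
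\end{corol}

The exponential in these statements comes from Gronwall's lemma. Our last theorem shows that it is nevertheless attained.

\begin{thm}\label{sharp}
There are positive constants $C$ and $\eta$ such that, for every small enough $\e$, one can find a divergence free field $v_0\in H^\infty(\R^3)$ satisfying~\eqref{cone} and
\[
\|v_0\|^2_{L^\infty_vL^2_h}\le C|\log\e|,\qquad\|v_0\|_{L^\infty_vL^{2,\infty}_h}\le C,
\]
whose solution $v$ satisfies $t\,\|\partial_3v(t)\|_{L^\infty}\ge\eta$ at some time $t$ of its life span.
\end{thm}

By Lemma~\ref{lemcone} below, these data satisfy $\|\partial_3v_0\|_{\dot C^{-2}}\le C\e|\log\e|^{\frac12}$. So the smallness of $t\,\partial_3u$ in~\eqref{mainest} fails if the threshold is replaced by $\exp(-cM^2)$ with $c$ small. It also fails, whatever the threshold, if $L^2_h$ is replaced by weak $L^2_h$. We stress that Theorem~\ref{sharp} concerns this estimate and produces no singularity. We do not decide whether global existence alone persists beyond the threshold.

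Let us describe the proofs. The works~\cite{cg,cgm,cz,lz} rely on the integrability in time of $\|\nabla u\|^2_{L^\infty_vL^2_h}$ for an approximate solution, and our assumptions do not control this quantity. We use instead energy estimates on thick horizontal slabs, in the spirit of the uniformly local theory of P.-G.~Lemari\'e-Rieusset~\cite{lr}. They show that the linearized flow grows at most by $e^{CM^2}$ on a time interval $[\theta t,t]$, where $\theta$ is much smaller than $e^{-CM^2}$. Over all scales the loss is thus a small power of time. It is compensated by measuring $u-e^{t\Delta}u_0$ in a supercritical norm, here $L^{4/3}$ on slices, in which it vanishes like a power of $t$; compare the use of $L^2(\R^3)$ in~\cite{bss}.

Theorem~\ref{sharp} rests on an explicit, discretely self-similar planar vortex, which carries the same energy at each scale and which we prove to be unstable. Instability in similarity variables is the scenario of H.~Jia and V.~\v Sver\'ak~\cite{js}; see~\cite{agkr} for numerical evidence in the plane. Deducing it, at large amplitude, from an unstable vortex of the Euler equations is an idea of M.~Vishik~\cite{vishik} and of D.~Albritton, E.~Bru\'e and M.~Colombo~\cite{abc}, for forced equations. As reported in~\cite{cijp}, Buckmaster, Coiculescu and Li recently used an unstable Floquet mode of an axisymmetric, discretely self-similar flow to prove non-uniqueness without force. The instability we exploit is a long wave instability of an oscillating shear, of the type found in~\cite{ms}.

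Section~\ref{prelim} contains the notation and a few elementary estimates. Theorems~\ref{main}, \ref{sum} and~\ref{sharp} are proved in Sections~\ref{secmain}, \ref{secsum} and~\ref{secsharp}. Two estimates on the linearized equation, stated in Section~\ref{secmain}, are established in Section~\ref{seclin}.

\section{Preliminaries: notation and norms on slabs}\label{prelim}

We write $X^p=L^\infty_vL^p_h$, and $\dive(a\otimes b)=b\cdot\nabla a$ when $\dive b=0$. A mild solution is a solution of
\[
u(t)=e^{t\Delta}u_0-\int_0^te^{(t-s)\Delta}\PP\dive(u\otimes u)(s)\,ds.
\]
The kernel of $e^{t\Delta}\PP\dive$ is bounded by $C(\sqrt t+|x|)^{-4}$ (see~\cite{lr}). Hence, for $1\le p\le q\le\infty$,
\begin{equation}\label{heat}
\|e^{t\Delta}F\|_{X^q}+\sqrt t\,\|e^{t\Delta}\PP\dive F\|_{X^q}\le Ct^{\frac1q-\frac1p}\|F\|_{X^p}.
\end{equation}
Writing $F=e^{t\Delta}F-\int_0^te^{s\Delta}\Delta F\,ds$, we deduce that for any $t>0$
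\begin{equation}\label{pdiv}
\|\PP\dive F\|_{X^p}\le Ct^{-\frac12}\big(\|F\|_{X^p}+t\|\Delta F\|_{X^p}\big).
\end{equation}

We fix $\zeta\in C_c^\infty(]-2,2[)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. For $L>0$ and $z\in\R$ we set $\chi_{L,z}(x)=\zeta^3((x_3-z)/L)$ and
\[
[f]_{p,L,z}^p=\frac1L\int_{\R^3}|f(x)|^p\Big(1+\frac{|x_3-z|}L\Big)^{-2}dx,\qquad\|f\|_{p,L}=\sup_z\,[f]_{p,L,z}.
\]
Cutting $\R^3$ into slabs of thickness $L$, one sees that $\|f\|_{p,L}$ is equivalent to $\sup_zL^{-\frac1p}\|\chi_{L,z}f\|_{L^p}$, uniformly in $L$, and that
\begin{equation}\label{mono}
\|f\|_{p,L}\le C\|f\|_{X^p}\quad\mbox{and}\quad\|f\|_{p,L'}\le C\|f\|_{p,L}\quad\mbox{for }L'\ge L.
\end{equation}
Conversely, the fundamental theorem of calculus in $x_3$ gives
\begin{equation}\label{sob}
\|f\|_{X^p}\le C\big(\|f\|_{p,L}+L\|\partial_3f\|_{p,L}\big).
\end{equation}

We use parabolic smoothing in the following form. Let $\|\cdot\|$ be the norm of $X^p$, $1\le p\le\infty$, or one of the norms $\|\cdot\|_{p,L}$. If $K\ge1$ and $u$ is a mild solution with $\sqrt s\,\|u(s)\|_{L^\infty}\le K$ on $[t/2,t]$, then
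\begin{equation}\label{smooth}
t^{\frac k2}\|\nabla^ku(t)\|\le C_kK^k\sup_{t/2\le s\le t}\|u(s)\|.
\end{equation}
The usual proof, by induction on $k$ and Duhamel's formula on intervals of length $c_kt/K^2$, applies because these norms are translation invariant and satisfy $\|fg\|\le\|f\|_{L^\infty}\|g\|$.

The next lemma reduces the first part of Corollary~\ref{corcone} to Theorem~\ref{main}.

\begin{lemma}\label{lemcone}
If $v_0\in X^2$ satisfies~\eqref{cone}, then $\|\partial_3v_0\|_{\dot C^{-2}}\le C\e\|v_0\|_{X^2}$. Moreover, if $g\in\mathcal S(\R^2)$ has its spectrum in the ball of radius $\rho$, then $x_3\mapsto\int v_0(x_h,x_3)g(x_h)\,dx_h$ is Lipschitz with constant $C\e\rho\|v_0\|_{X^2}\|g\|_{L^2}$.
\end{lemma}

\begin{proof}
The Littlewood-Paley block $\Delta_jv_0$ is bounded by $C2^j\|v_0\|_{X^2}$ and its spectrum lies in $|\xi_3|\le C\e2^j$. By Bernstein's inequality,
\[
\|e^{t\Delta}\partial_3\Delta_jv_0\|_{L^\infty}\le C\e4^je^{-ct4^j}\|v_0\|_{X^2},
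\]
and we sum over $j$. The function in the second statement is bounded by $\|v_0\|_{X^2}\|g\|_{L^2}$ and has its spectrum in $[-\e\rho,\e\rho]$, so Bernstein's inequality applies again.
\end{proof}

In particular $x_3\mapsto v_0(\cdot,x_3)$ is weakly continuous in $L^2(\R^2)$, which defines $v_0(\cdot,0)$.

\section{Proof of Theorem~\ref{main}}\label{secmain}

In this section the constants $C$ are absolute.

\subsection{The linearized equation}
Let $p\in\{4/3,2\}$. We consider on $]0,T]$ the system
\[
(L)\qquad\partial_ty-\Delta y+\PP\dive(y\otimes a+b\otimes y)=f,\qquad\dive y=\dive a=\dive b=0.
\]
All fields are smooth. Locally uniformly in $t\in\,]0,T]$, the fields $a$, $b$ and their space derivatives are bounded, while $y$, $f$ and their space derivatives are bounded in $X^p\cap L^\infty$. We assume that for some $K\ge1$
\begin{equation}\label{ab}
\sqrt t\,\big(\|a(t)\|_{L^\infty}+\|b(t)\|_{L^\infty}\big)\le2K.
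\end{equation}
Define $\beta_{L,z}(b)=[\nabla b]^2_{2,L,z}+L\|\partial_3\nabla b\|_{L^\infty}$ and
\[
\gamma_{L,z}(t)=\left\{\begin{array}{ll}
\beta_{L,z}(a(t))+\beta_{L,z}(b(t))&\mbox{if }p=4/3,\\[1mm]
\beta_{L,z}(b(t)-w(t))+\|\nabla w(t)\|_{L^3}^2&\mbox{if }p=2.
\end{array}\right.
\]
Here $w$ is any smooth field; it will be zero except in Section~\ref{secsum}. The next two propositions are proved in Section~\ref{seclin}.

\begin{prop}\label{propslab}
Let $z\in\R$ and $L>0$, and write $\chi=\chi_{L,z}$, $[\,\cdot\,]=[\,\cdot\,]_{p,L,z}$ and $Y=L^{-1}\|\chi y\|_{L^p}^p$. For $t\le L^2$,
\[
\frac{dY}{dt}\le C\gamma_{L,z}Y+\frac{CK}{L\sqrt t}\,[y]^p+C\,[f]\,[y]^{p-1}.
\]
If $p=2$, one may add $L^{-1}\|\chi\nabla y\|_{L^2}^2$ to the left-hand side.
\end{prop}

\begin{prop}\label{proplong}
There is a constant $C_1$ with the following property. Let $B\ge1$ and $K\ge e^{C_1B}$, and assume that for all $t\le T$ and $z\in\R$,
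\begin{equation}\label{window}
\int_{K^{-16}t}^t\gamma_{L,z}(s)\,ds\le B\quad\mbox{with}\quad L=K^3\sqrt t.
\end{equation}
If $p=4/3$ and $\|y(s)\|_{X^{4/3}}=O(s^{\frac14})$ as $s\to0$, then for $t\le T$
\[
\|y(t)\|_{\frac43,K^3\sqrt t}\le K\int_0^t\Big(\frac ts\Big)^{\frac1{16}}\|f(s)\|_{X^{4/3}}\,ds.
\]
If $p=2$ and $s^{-\frac14}\|y(s)\|_{L^2}$ is bounded, the same inequality holds with the norm of $L^2(\R^3)$ on both sides.
\end{prop}

\subsection{A continuity argument and end of the proof of Theorem~\ref{main}}
We set $K=e^{C_2M^2}$, where $C_2$ is a large absolute constant on which the constants $C$ below do not depend. We take $C_0=1000\,C_2$, so that $\e\le K^{-1000}$.

Suppose first that all the derivatives of $u_0$ belong to $X^2\cap L^\infty$. By~\eqref{heat} and Picard's iteration there is a maximal mild solution with the same regularity, and it can be continued as long as it stays bounded. The field $u-e^{t\Delta}u_0$ and its derivatives belong to $X^1\cap L^\infty$, because $u\otimes u$ and its derivatives do. For $T$ less than the life span, consider the property
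\[
(H_T)\qquad\sqrt t\,\|u(t)\|_{L^\infty}\le K\quad\mbox{and}\quad t\,\|\partial_3u(t)\|_{L^\infty}\le K^{-26}\quad\mbox{for }0<t\le T.
\]

\begin{lemma}\label{lemenergy}
Assume $(H_T)$. For $t\le T$, $L\ge K\sqrt t$ and $k\ge0$ we have
\begin{gather}
\|u(t)\|_{2,L}^2+\sup_z\int_0^t[\nabla u(s)]^2_{2,L,z}\,ds\le CM^2,\label{energy}\\
t^{\frac{k+1}2}\|\nabla^ku(t)\|_{L^\infty}\le C_kK^{k+1},\qquad t^{\frac k2}\|\nabla^ku(t)\|_{X^2}\le C_kK^{k+2}M.\label{deriv}
\end{gather}
If $L=K^3\sqrt t$, then for all $z$
\begin{equation}\label{beta}
\int_{K^{-16}t}^t\beta_{L,z}(u(s))\,ds\le CM^2.
\end{equation}
\end{lemma}

\begin{lemma}\label{lemsize}
If $(H_T)$ holds, then $\sqrt t\,\|u(t)\|_{L^\infty}\le K/2$ for $t\le T$.
\end{lemma}

\begin{lemma}\label{lemd3}
If $(H_T)$ holds, then $t\,\|\partial_3u(t)\|_{L^\infty}\le K^{10}\e^{\frac1{26}}$ for $t\le T$.
\end{lemma}

Let us conclude from these lemmas. The two quantities in $(H_T)$ are continuous and vanish at $t=0$, and
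\[
K^{10}\e^{\frac1{26}}\le\e^{\frac1{26}-\frac1{100}}\le\e^{\frac1{36}}\le K^{-27}.
\]
So $(H_T)$ holds throughout the life span. The solution is therefore global, and~\eqref{mainest} holds.

For general $u_0$, we apply this to $e^{\delta\Delta}u_0$, which satisfies the same assumptions. By~\eqref{deriv} and the equation, a subsequence of the solutions converges as $\delta\to0$, with all derivatives, locally uniformly in $]0,\infty[\times\R^3$. By~\eqref{heat}, the integrand in Duhamel's formula is bounded by a fixed multiple of $\min\{(t-s)^{-\frac32},(t-s)^{-\frac12}s^{-1}\}$. So the limit is a mild solution with data $u_0$. By Fatou's lemma it satisfies~\eqref{mainest}, \eqref{energy} and~\eqref{deriv}.

If $u_0\in\dot H^{\frac12}$, then $e^{\delta\Delta}u_0\to u_0$ in $\dot H^{\frac12}$. By continuous dependence, our solution coincides with the Fujita-Kato solution during the life span of the latter. That life span is infinite, since $\sqrt t\,u$ is bounded. Theorem~\ref{main} is proved. \qed

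\subsection{Proof of the energy estimates (Lemma~\ref{lemenergy})}
Proposition~\ref{propslab} with $p=2$, $y=a=u$ and $b=f=0$ gives, for $t'\le t$,
\[
\frac1L\|\chi_{L,z}u(t')\|_{L^2}^2+\frac1L\int_0^{t'}\|\chi_{L,z}\nabla u\|_{L^2}^2\,ds\le4M^2+C\int_0^{t'}\frac K{L\sqrt s}\,\|u(s)\|_{2,L}^2\,ds.
\]
We take the supremum in $z$ and use Gronwall's lemma. As $K\sqrt t\le L$, both terms on the left are at most $CM^2$, and summing over slabs gives~\eqref{energy}. Then~\eqref{smooth} gives the first part of~\eqref{deriv}, as well as
\begin{equation}\label{derivL}
t^{\frac k2}\|\nabla^ku(t)\|_{2,L}\le C_kK^kM.
\end{equation}
The second part of~\eqref{deriv} follows from~\eqref{sob} with $L=K\sqrt t$. Finally
\begin{equation}\label{d3grad}
\|\partial_3\nabla u(s)\|_{L^\infty}\le C\|\partial_3u(s)\|_{L^\infty}^{\frac12}\|\nabla^3u(s)\|_{L^\infty}^{\frac12}\le CK^{-11}s^{-\frac32}.
\end{equation}
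The integral of the right-hand side over $s\ge K^{-16}t$ is $CK^{-3}t^{-\frac12}$. With~\eqref{energy}, this proves~\eqref{beta}. \qed

\subsection{Proof of the bound on the velocity (Lemma~\ref{lemsize})}
Fix $t\le T$ and $z\in\R$, and let $L=K^3\sqrt t$. The fields $\partial_ju$ solve $(L)$ with $a=b=u$ and $f=0$. Proposition~\ref{propslab} with $p=2$, together with~\eqref{beta} and~\eqref{derivL}, gives for $s\in[t/2,t]$
\[
\frac1L\|\chi_{L,z}\nabla u(t)\|_{L^2}^2\le e^{CM^2}\Big([\nabla u(s)]^2_{2,L,z}+\frac{K\sqrt t}L\,\frac{K^2M^2}t\Big).
\]
Averaging in $s$ and using~\eqref{energy}, we bound the left-hand side by $e^{CM^2}/t$.

Let $\overline u(x_h)$ be the mean value of $u(t,x_h,\cdot)$ on $[z-L,z+L]$. We have obtained $\|\overline u\|_{L^2_h}\le CM$ and $\|\nabla_h\overline u\|_{L^2_h}\le e^{CM^2}t^{-\frac12}$. By Ladyzhenskaya's inequality, $\|\overline u\|_{L^4_h}\le e^{CM^2}t^{-\frac14}$. The difference $u(t,\cdot,z)-\overline u$ is bounded by $CK^2M$ in $L^2_h$, by~\eqref{deriv}, and by $K^{-23}t^{-\frac12}$ in $L^\infty_h$, by $(H_T)$. Hence
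\[
\|u(t)\|_{X^4}\le e^{CM^2}t^{-\frac14}\quad\mbox{for all }t\le T.
\]
We now write Duhamel's formula on $[t-\tau,t]$ with $\tau=t/(2K^2)$. By~\eqref{heat},
\[
\|u(t)\|_{L^\infty}\le e^{CM^2}t^{-\frac14}\big(\tau^{-\frac14}+\tau^{\frac14}Kt^{-\frac12}\big)\le e^{CM^2}K^{\frac12}t^{-\frac12}.
\]
The lemma follows if $C_2$ is large enough. \qed

\subsection{Proof of the bound on the vertical derivative (Lemma~\ref{lemd3})}
By scaling we may take $t=1$. For $0<\delta\le1$, let $D_\delta g=g(\cdot+\delta e_3)-g$, and set
\[
W(s)=D_\delta e^{s\Delta}u_0\quad\mbox{and}\quad y=D_\delta u-W.
\]
Then $\|y(s)\|_{X^{4/3}}=O(s^{\frac12})$ as $s\to0$, and $y$ solves $(L)$ with
\[
a=u(\cdot+\delta e_3),\qquad b=u,\qquad f=-\PP\dive(W\otimes a+b\otimes W).
\]
For $k\le2$, the field $s^{\frac k2}\nabla^kW(s)$ is bounded by $CM$ in $X^2$. In $L^\infty$ it is bounded by
\[
C\min\{Ms^{-\frac12},\e s^{-1}\}\le C(M\e)^{\frac12}s^{-\frac34}.
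\]
It is therefore bounded by $CM\e^{\frac14}s^{-\frac38}$ in $X^4$. By~\eqref{pdiv}, \eqref{deriv} and H\"older's inequality,
\[
\|f(s)\|_{X^{4/3}}\le CK^4M^2\e^{\frac14}s^{-\frac78}.
\]
By~\eqref{beta}, condition~\eqref{window} holds with $B=CM^2$. For $C_2$ large, Proposition~\ref{proplong} thus gives $\|y(1)\|_{\frac43,K^3}\le K^6\e^{\frac14}$. So the $L^{\frac43}$ norm of $y(1)$ on any unit ball is at most $K^9\e^{\frac14}$.

As $\|\nabla y(1)\|_{L^\infty}\le CK^2$, comparing $y(1)$ with its averages on balls of radius $r=\e^{\frac1{13}}$ yields
\[
\|y(1)\|_{L^\infty}\le C\big(r^{-\frac94}K^9\e^{\frac14}+rK^2\big)\le CK^9\e^{\frac1{13}}.
\]
The same bound holds for $D_\delta u(1)$, because $\|W(1)\|_{L^\infty}\le\e$. By Taylor's formula and~\eqref{deriv},
\[
\|\partial_3u(1)\|_{L^\infty}\le C\delta^{-1}K^9\e^{\frac1{13}}+C\delta K^3.
\]
The choice $\delta=\e^{\frac1{26}}$ proves the lemma. \qed

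\section{Proof of Theorem~\ref{sum}}\label{secsum}

Let $M\ge1$ bound $\|v_{0,n}\|_{X^2}$. For large $n$, Theorem~\ref{main} applies, and $v_n$ satisfies~\eqref{mainest}, \eqref{energy} and~\eqref{deriv}. In Paragraphs~\ref{limit} and~\ref{remainder}, constants may depend on $M$ and $w$, but not on $n$ or $t$.

\subsection{Estimates on the limit flow}\label{limit}
By the compactness argument of Section~\ref{secmain}, any subsequence of $(v_n)$ has a further subsequence converging locally uniformly in $]0,\infty[\times\R^3$ to a mild solution with data $\ov_0$. This solution does not depend on $x_3$, by~\eqref{mainest}. It lies in the two-dimensional energy class, by~\eqref{energy}. So it is $\ov$, and $d_n=v_n-\ov$ tends to zero locally uniformly. By~\eqref{deriv}, for $2\le q\le\infty$,
\begin{equation}\label{vn}
\|\nabla^kv_n(t)\|_{X^q}+\|\nabla^k\ov(t)\|_{X^q}\le C_kt^{\frac1q-\frac{k+1}2}.
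\end{equation}

The embeddings $\dot H^{\frac12}\subset L^2_vL^4_h$ and $L^2_vL^{\frac43}_h\subset\dot H^{-\frac12}$ give, with absolute constants,
\begin{equation}\label{prod}
\begin{aligned}
\|\ov\cdot\nabla w+w\cdot\nabla\ov\|_{L^2_t\dot H^{-\frac12}}&\le C\|\ov\|_{L^4_tL^4_h}\|\nabla w\|_{L^4_tL^2}+C\|\nabla\ov\|_{L^2_tL^2_h}\|w\|_{L^\infty_t\dot H^{\frac12}}\\
&\le C\|\ov_0\|_{L^2_h}\|w\|_{E_T}.
\end{aligned}
\end{equation}
Thus $(\partial_t-\Delta)w\in L^2(]0,T[;\dot H^{-\frac12})$, and $w(t)$ has a limit in $\dot H^{\frac12}$ as $t\to T$ (which is zero if $T=\infty$). The range of $w$ is therefore relatively compact in $\dot H^{\frac12}$, hence in $L^3$ and in $L^2_vL^4_h$.

For $t>0$ the field $w$ is smooth, with $\nabla w\in H^\infty$. An energy estimate in $\dot H^1$ and~\eqref{vn} give
\[
\frac d{dt}\|\nabla w\|_{L^2}^2+\|\Delta w\|_{L^2}^2\le C\big(\|\nabla w\|_{L^3}^2+t^{-1}\big)\|\nabla w\|_{L^2}^2+Ct^{-\frac32}.
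\]
Since $w\in L^4_t\dot H^1$, there is a time in $[t/4,t/2]$ at which $\|\nabla w\|_{L^2}\le Ct^{-\frac14}$. Starting from that time, we get
\begin{equation}\label{wH1}
\|\nabla w(t)\|_{L^2}^2+\int_{t/2}^t\|\nabla^2w\|_{L^2}^2\,ds\le Ct^{-\frac12}.
\end{equation}
As $\dot H^1\subset X^4$, the solution $\ov+w$ of $(NS)$ is bounded by $Ct^{-\frac14}$ in $X^4$. The local theory in $X^4$ provided by~\eqref{heat}, used on $[(1-c)t,t]$, and then~\eqref{smooth}, show that
\begin{equation}\label{winfty}
\sqrt t\,\|w(t)\|_{L^\infty}+t\,\|\nabla w(t)\|_{L^\infty}\le C.
\end{equation}
By compactness, the $L^3$ norm of $w(t)$ on balls of radius $\sqrt t$ tends to zero with $t$, uniformly in the centre. With~\eqref{winfty}, this implies that $\sqrt t\,\|w(t)\|_{L^\infty}\to0$ as $t\to0$.

\begin{lemma}\label{lemforce}
Let $F_n=w\otimes d_n+d_n\otimes w$. There is a sequence $\delta_n\to0$ such that
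\[
\int_{t/2}^t\|\nabla F_n(s)\|_{L^2}\,ds\le\delta_nt^{\frac14}\quad\mbox{for all }t<T.
\]
\end{lemma}

\begin{proof}
We claim that $\sup_tt^{\frac14}\|F_n(t)\|_{L^2}\to0$. By~\eqref{vn}, we have $t^{\frac14}\|g\,d_n(t)\|_{L^2}\le C\|g\|_{L^2_vL^4_h}$. The range of $w$ being relatively compact, it is enough to prove the claim with $w$ replaced by a fixed $g\in C_c^\infty(\R^3)$. In that case~\eqref{vn}, with $q=2$ and $q=\infty$, gives $t^{\frac14}\|g\,d_n(t)\|_{L^2}\le C_g\min\{t^{\frac14},t^{-\frac14}\}$. The claim then follows from the locally uniform convergence of $d_n$.

On the other hand, \eqref{vn} and~\eqref{wH1} give $\int_{t/2}^t\|\nabla^2F_n\|_{L^2}\,ds\le Ct^{-\frac14}$. We conclude by the inequality $\|\nabla F_n\|_{L^2}^2\le C\|F_n\|_{L^2}\|\nabla^2F_n\|_{L^2}$ and the Cauchy-Schwarz inequality in time.
\end{proof}

\subsection{Estimate of the remainder and end of the proof of Theorem~\ref{sum}}\label{remainder}
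The field $R=u_n-v_n-w$ solves $(L)$ with
\[
a=u_n,\qquad b=v_n+w,\qquad f=-\PP\dive F_n.
\]
In Duhamel's formula for $R$, the tensors $u_n\otimes u_n$, $v_n\otimes v_n$ and $w\otimes w$ are locally bounded in time in $L^{\frac32}$, and $w\otimes\ov$ is $O(t^{-\frac14})$ in $L^2$. So for fixed $n$ we have $\|R(t)\|_{L^2}=O(t^{\frac14})$, and $R(t)\in H^\infty$ for $t>0$. Moreover $\sqrt t\,\|R(t)\|_{L^\infty}\to0$ as $t\to0$, since this is true of $u_n$, $v_n$ and $w$.

Consider an interval $]0,T']$ on which $\sqrt t\,\|R\|_{L^\infty}\le1$. We apply Proposition~\ref{proplong} with $p=2$ and
\[
B=CM^2+1+\int_0^T\|\nabla w\|^2_{L^3}\,dt,
\]
where $CM^2$ is the bound in~\eqref{energy}. In place of $K$ we take a constant $K'\ge\max\{K,e^{C_1B}\}$, independent of $n$ and $T'$, for which~\eqref{ab} holds. By~\eqref{mainest} and the first inequality in~\eqref{d3grad}, $s^{\frac32}\|\partial_3\nabla v_n(s)\|_{L^\infty}$ tends to zero uniformly in $s$. So~\eqref{window} holds for $n$ large, independently of $T'$. Summing the estimate of Lemma~\ref{lemforce} over dyadic intervals, we obtain $\|R(t)\|_{L^2}\le C\delta_nt^{\frac14}$.

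By~\eqref{smooth} and~\eqref{winfty} we also have $t\,\|\nabla R(t)\|_{L^\infty}\le C$. Therefore
\[
\sqrt t\,\|R(t)\|_{L^\infty}\le C\sqrt t\,\|R(t)\|_{L^2}^{\frac25}\|\nabla R(t)\|_{L^\infty}^{\frac35}\le C\delta_n^{\frac25}\quad\mbox{on }]0,T'].
\]
For large $n$ the right-hand side is less than $1/2$. By continuity the estimate holds as long as $t<T$ and $u_n$ exists, and it prevents $u_n$ from blowing up. The theorem is proved. \qed

\subsection{Proof of Corollary~\ref{corcone}}
Only the second part remains. If $u_0\in\cG$, its solution $u$ belongs to $E_\infty$, by~\cite{gip}. Writing $w=u+r$, the system $(P)$ becomes
\[
\partial_tr-\Delta r+\PP\dive(u\otimes r+r\otimes u)=-\PP\dive\big(r\otimes r+\ov\otimes(u+r)+(u+r)\otimes\ov\big),\qquad r_{|t=0}=0.
\]
By the energy estimate in $\dot H^{\frac12}$ and Gronwall's lemma, the operator on the left has a bounded inverse from $L^2(\R^+;\dot H^{-\frac12})$ to $E_\infty$. By~\eqref{prod} and the contraction principle, there is $c_0=c_0(u_0)$ such that $(P)$ has a solution in $E_\infty$ when $\|\ov_0\|_{L^2_h}\le c_0$.

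Suppose that no $\e_0$ is suitable. We then have a sequence $(v_{0,n})$ satisfying the assumptions with $\e_n\to0$, and such that $u_0+v_{0,n}\notin\cG$. We may assume that it converges weakly-$*$ in $X^2$ to some $\ov_0$. By Lemma~\ref{lemcone}, $\partial_3v_{0,n}\to0$ in $\dot C^{-2}$, and $v_{0,n}(\cdot,0)$ converges weakly to $\ov_0$ in $L^2(\R^2)$. So $\|\ov_0\|_{L^2_h}\le c_0$, and Theorem~\ref{sum} gives a contradiction. \qed

\section{Proof of Theorem~\ref{sharp}}\label{secsharp}

\subsection{An unstable vortex}
Let $x_h^\perp=(-x_2,x_1,0)$. For positive $A$ and $N$, define
\[
U(t,x_h)=A\,e^{t\Delta_h}\Big(\cos(N\log|x_h|)\,\frac{x_h^\perp}{|x_h|^2}\Big).
\]
A circular field $g(t,|x_h|)x_h^\perp$ which solves the heat equation also solves $(NS)$, since its convection term is a gradient. This is the case of $U$. Its initial value is the sum of two fields which are smooth away from the origin and homogeneous of degrees $-1\pm iN$. Hence, with constants depending on $A$ and $N$,
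\begin{equation}\label{U}
|\nabla^jU(t,x_h)|\le C_j(\sqrt t+|x_h|)^{-1-j}\quad\mbox{and}\quad|\widehat U(t,\xi_h)|\le C|\xi_h|^{-1}e^{-t|\xi_h|^2}.
\end{equation}
Let $S(t,s)$ be the solution operator in $L^2(\R^3)$ of
\begin{equation}\label{linU}
\partial_ty-\Delta y+\PP\dive(U\otimes y+y\otimes U)=0.
\end{equation}

\begin{prop}\label{propmode}
One can choose $A$, $N$ and $\alpha\ge1$ so that the following holds.
\begin{enumerate}
\item For $0<s\le t$, the norm of $S(t,s)$ is at most $C(t/s)^{\alpha+\frac18}$.
\item Equation~\eqref{linU} has a real, horizontal, divergence free solution $\varphi(t,x_h)$, defined for $t>0$, such that $\varphi(1)\ne0$ and $\|\varphi(t)\|_{\dot H^j(\R^2)}\le C_jt^{\alpha-\frac j2}$ for all integers $j\ge-1$.
\end{enumerate}
\end{prop}

The proof occupies Paragraphs~\ref{inviscid} and~\ref{viscous}.

\subsection{Construction of the data and end of the proof of Theorem~\ref{sharp}}
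We pass from linear to nonlinear instability by following a fastest growing mode, as in~\cite{grenier}. Let $\kappa\in\,]0,1[$ be a small constant, let $\e\le\kappa^2$, and take $t_0=\e^4$ as initial time. The constants below do not depend on $\kappa$ or $\e$. Fix $\Theta\in\mathcal S(\R)$ with $\Theta(0)=1$, such that $\widehat\Theta$ is even, nonnegative and supported in $[-1,1]$. Then $|\Theta|\le1$ and $\Theta(1)<1$. Set
\[
\ov=\big(1-\zeta(|D_h|/\kappa)\big)U\quad\mbox{and}\quad w^{app}(t,x)=\kappa^{\frac32}\varphi(t,x_h)\Theta(\kappa x_3).
\]
The field $\ov$ is circular and solves the heat equation, hence $(NS)$. By~\eqref{U},
\begin{equation}\label{ov}
\|\ov(t_0)\|^2_{L^2_h}\le C|\log\e|,\qquad\|\ov(t_0)\|_{L^{2,\infty}_h}\le C,\qquad\|\nabla^j(\ov-U)\|_{L^\infty}\le C_j\kappa.
\end{equation}
Let $w$ be the local smooth solution of the equation in $(P)$ with
\[
w(t_0)=\mathbf 1_{|D_h|\ge1/\e}\,w^{app}(t_0).
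\]
This field is divergence free, belongs to $H^\infty$, satisfies~\eqref{cone}, and has norm at most $C$ in $X^2$.

We estimate $R=w-w^{app}$ on $[t_0,1]$ in the norm $\tn g_t=\|(1-t\Delta)g\|_{L^2(\R^3)}$. By scaling, $\tn{gg'}_t\le Ct^{-\frac34}\tn g_t\tn{g'}_t$. We have
\begin{equation}\label{Ssmooth}
\begin{aligned}
\tn{S(t,s)g}_t&\le C(t/s)^{\alpha+\frac18}\tn g_s,\\
\tn{S(t,s)\PP\dive G}_t&\le C(t/s)^{\alpha+\frac18}\big((t-s)^{-\frac12}+s^{-\frac12}\big)\tn G_s.
\end{aligned}
\end{equation}
For $t\le2s$ these are the local parabolic estimates, which are uniform by~\eqref{U} and scaling. For $t\ge2s$ we use them on $[s,3s/2]$, then Proposition~\ref{propmode} on $[3s/2,3t/4]$, and the smoothing from $L^2$ to $H^2$ on $[3t/4,t]$.

Proposition~\ref{propmode} gives $\tn{w^{app}(t)}_t\le C\kappa t^\alpha$ and, using $j=-1$,
\[
\tn{R(t_0)}_{t_0}\le C\kappa\e^{-1}t_0^{\alpha+\frac12}=C\kappa t_0^{\alpha+\frac14}.
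\]
The symbol of $\PP\dive$ is Lipschitz on $\R^3$, being homogeneous of degree one and smooth away from the origin. The spectrum of $U\otimes w^{app}$ lies in $|\xi_3|\le\kappa$, where this symbol differs by $O(\kappa)$ from its value at $(\xi_h,0)$. So $w^{app}$ solves~\eqref{linU} with a right-hand side $\mathcal E$, which includes $-\partial_3^2w^{app}$, such that $\tn{\mathcal E(t)}_t\le C\kappa^2t^{\alpha-\frac12}$. Then $R$ solves~\eqref{linU} with right-hand side $-\mathcal E-\PP\dive G$, where
\[
G=w\otimes w+(\ov-U)\otimes w+w\otimes(\ov-U).
\]
As long as $\tn{R(t)}_t\le\kappa t^\alpha$, we have $\tn{G(t)}_t\le C\kappa^2(t^{2\alpha-\frac34}+t^\alpha)\le C\kappa^2t^\alpha$. By~\eqref{Ssmooth}, and since $t_0^{1/8}\le\kappa$,
\[
\tn{R(t)}_t\le C\kappa t^{\alpha+\frac18}\Big(t_0^{\frac18}+\kappa\int_0^t\big((t-s)^{-\frac12}+s^{-\frac12}\big)s^{-\frac18}\,ds\Big)\le C\kappa^2t^\alpha.
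\]
If $\kappa$ is small, it follows by continuity that $w$ exists beyond time $1$ and that $\|R(1)\|_{L^\infty}\le C\kappa^2$. Choose $x_h$ with $\varphi(1,x_h)\ne0$. Fixing $\kappa$ small enough, we get
\begin{equation}\label{jump}
|w(1,x_h,0)-w(1,x_h,1/\kappa)|\ge2c\kappa^{\frac32}-C\kappa^2\ge c\kappa^{\frac32}.
\end{equation}

It remains to cut off $\ov$ in $x_3$. The Schwartz fields $v_{0,n}=\ov(t_0,x_h)\Theta(x_3/n)$ are divergence free and tend to $\ov(t_0)$. They satisfy~\eqref{cone} with $1/(n\kappa)$ in place of $\e$. By Lemma~\ref{lemcone}, Theorem~\ref{sum} applies with $u_0=w(t_0)$. At time $1-t_0$, both $u_n-v_n-w(1)$ and $\partial_3v_n$ tend to zero uniformly. So~\eqref{jump} gives
\[
\|\partial_3u_n(1-t_0)\|_{L^\infty}\ge\frac c2\,\kappa^{\frac52}
\]
for large $n$. In view of~\eqref{ov}, the field $v_0=w(t_0)+v_{0,n}$ has all the required properties. \qed

\subsection{The inviscid problem}\label{inviscid}
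We have $\Delta_h(g(r)x_h^\perp)=(g''+3g'/r)x_h^\perp$, where $r=|x_h|$. Therefore $U=A\re Z(t,r)\,x_h^\perp$, where $Z$ is the radial solution of the heat equation in $\R^4$ with data $r^{-2+iN}$. Let $Z_N=Z(N^{-2},\cdot)$ and $\Omega_\vartheta=\re(e^{i\vartheta}Z_N)$. By homogeneity,
\begin{equation}\label{profile}
\re Z(t,r)=\ell^{-2}\Omega_\vartheta(r/\ell)\quad\mbox{with}\quad\ell=N\sqrt t,\quad\vartheta=N\log\ell.
\end{equation}

\begin{lemma}\label{lemprofile}
Let $\nu(r)=r^{-2}e^{-1/r^2}$. Then $Z_N(r)-\nu(r)r^{iN}\to0$ as $N\to\infty$, uniformly in $r>0$.
\end{lemma}

\begin{proof}
Let $\Gamma_t$ be the heat kernel of $\R^4$. By dominated convergence, locally uniformly in $r>0$,
\[
r^{2-iN}Z_N(r)=\int\Gamma_1(y)\Big|e_1+\frac y{Nr}\Big|^{-2+iN}dy\longrightarrow\int\Gamma_1(y)e^{iy_1/r}\,dy=e^{-1/r^2};
\]
the region $|y|\ge Nr/2$ gives an exponentially small contribution. Since $e^{t\Delta}|y|^{-2}\le C(r+\sqrt t)^{-2}$, we have $|Z_N|\le Cr^{-2}$, which settles large $r$.

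For small $r$ we use the identity $(y\cdot\nabla+2)|y|^{-2+iN}=iN|y|^{-2+iN}$ and integrate by parts three times. As
\[
|(y\cdot\nabla_y+2)^3\Gamma_t(re_1-y)|\le C(1+r/\sqrt t)^3\,\Gamma_{2t}(re_1-y),
\]
we find $|Z_N(r)|\le CN^{-3}(1+Nr)^3(r+1/N)^{-2}=C(r+1/N)$.
\end{proof}

In the rest of this paragraph $s=\log r$, and primes denote derivatives in $s$. Let $m\ge2$ be an integer and $H=L^2(\R^+,r\,dr)$. On vorticities of the form $\omega(r)e^{im\arg x_h}$, the Euler equation linearized at $\Omega_\vartheta(r)x_h^\perp$ reads $\partial_t\omega=m\Lambda_\vartheta\omega$, with
\[
\Lambda_\vartheta\omega=-i\Omega_\vartheta\omega+ir^{-2}(\Omega_\vartheta''+2\Omega_\vartheta')\psi,\qquad\psi=-\frac1{2m}e^{-m|s|}*(e^{2s}\omega).
\]
Here $\psi$ is the stream function: $\psi''-m^2\psi=r^2\omega$. As $m\ge2$, we have $\|e^{-s}\psi\|_{H^2(\R)}\le C\|e^s\omega\|_{L^2(\R)}=C\|\omega\|_H$. Moreover
\begin{equation}\label{decay}
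|\Omega_\vartheta'|+|\Omega_\vartheta''|\le C_Ne^{-2|s|}.
\end{equation}
So $\Lambda_\vartheta$ is the sum of a bounded skew-adjoint operator and a compact operator on $H$, and it is norm continuous in $\vartheta$. Its spectrum in $\re\sigma>0$ consists of isolated eigenvalues of finite multiplicity.

\begin{lemma}\label{lemrayleigh}
There are $m\ge2$, $N$ and $\sigma_0>0$ such that, for every $\vartheta$, the operator $\Lambda_\vartheta$ has no spectrum on the line $\re\sigma=\sigma_0$ and has an eigenvalue to the right of it.
\end{lemma}

\begin{proof}
Let $\re\sigma>0$ and $q=\sigma+i\Omega_\vartheta$. The equation $\Lambda_\vartheta\omega=\sigma\omega$ is Rayleigh's equation
\[
q(\psi''-m^2\psi)=(q''+2q')\psi.
\]
By~\eqref{decay}, its solutions with $e^{-s}\psi\in L^2(\R)$ coming from some $\omega\in H$ belong to $H^2(\R)$, and conversely any solution in $H^1(\R)$ comes from some $\omega\in H$. With $\psi=qY$ the equation becomes
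\begin{equation}\label{ray}
(\partial_s+1)\big(q^2(Y'-Y)\big)=(m^2-1)q^2Y.
\end{equation}
We take $(Y,q^2(Y'-Y))$ as unknown. Thus $\sigma$ is an eigenvalue if and only if the operator
\[
\cA_{N,\vartheta}(\sigma)=\partial_s-\begin{pmatrix}1&q^{-2}\\(m^2-1)q^2&-1\end{pmatrix}:\ H^{\frac12}(\R;\C^2)\to H^{-\frac12}(\R;\C^2)
\]
has a nontrivial kernel.

Equation~\eqref{ray} implies $\int q^2(|Y'-Y|^2+(m^2-1)|Y|^2)\,ds=0$. If $|\sigma|\ge4\|\Omega_\vartheta\|_{L^\infty}$, then $\re(q^2/\sigma^2)>0$ and $Y=0$. So the eigenvalues lie in a disc $|\sigma|\le C_*$ independent of $\vartheta$ and of large $N$.

Define $\cA(\sigma)$ by replacing $q^{\pm2}$ by the mean value of $(\sigma+i\nu\cos\theta)^{\pm2}$ over $\theta\in[0,2\pi]$, where $\nu=\nu(e^s)$. By Lemma~\ref{lemprofile}, the differences between the coefficients of $\cA_{N,\vartheta}$ and of $\cA$ are bounded, tend weakly-$*$ to zero, and are uniformly small when $|s|$ and $N$ are large. Since $H^{\frac12}$ embeds compactly in $L^2_{loc}$,
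\begin{equation}\label{norm}
\|\cA_{N,\vartheta}(\sigma)-\cA(\sigma)\|\longrightarrow0\quad\mbox{as }N\to\infty,
\end{equation}
uniformly in $\vartheta$ and locally uniformly in $\sigma$. When $q$ is the constant $\sigma$, the matrix above has eigenvalues $\pm m$ and the operator is invertible. As $\nu$ vanishes at $s=\pm\infty$, $\cA(\sigma)$ is a compact perturbation of that operator. So $\cA$ is an analytic family of Fredholm operators of index zero on $\re\sigma>0$.

For real $\sigma$ the two mean values are $\sigma^2-\nu^2/2$ and $\sigma(\sigma^2+\nu^2)^{-\frac32}$. The kernel of $\cA(\sigma)$ then corresponds to the kernel of the quadratic form
\[
Q_\sigma(Y)=\int_\R\Big(\frac{(\sigma^2+\nu^2)^{\frac32}}\sigma\,|Y'-Y|^2+(m^2-1)\Big(\sigma^2-\frac{\nu^2}2\Big)|Y|^2\Big)ds,
\]
which is a compact perturbation of a coercive form on $H^1(\R)$. The maximum of $\nu$ is $1/e$, so $Q_1$ is coercive. As $1/25<1/(2e^2)$, we can fix $m$ so large that $Q_{1/5}$ takes a negative value. Let $\sigma_*$ be the largest $\sigma\in[1/5,1]$ for which $Q_\sigma$ is not coercive. Then $Q_{\sigma_*}$ is nonnegative and has a nontrivial kernel.

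So $\cA(1)$ is invertible and $\cA(\sigma_*)$ is not. By the analytic Fredholm theorem, $\cA$ is invertible outside a discrete set. Choose $\sigma_0\in\,]0,\sigma_*[$ such that the line $\re\sigma=\sigma_0$ avoids this set. Choose also a closed disc $D\subset\{\re\sigma>\sigma_0\}$, centred at $\sigma_*$, whose boundary avoids it.

By~\eqref{norm}, for large $N$ and all $\vartheta$, the operator $\cA_{N,\vartheta}$ has a uniformly bounded inverse on $\partial D$ and on $\{\re\sigma=\sigma_0,\ |\sigma|\le C_*\}$. This proves the first assertion. If it were invertible on the whole of $D$, the maximum principle would give the same bound on $\cA_{N,\vartheta}(\sigma_*)^{-1}$. For large $N$ this contradicts~\eqref{norm}, as $\cA(\sigma_*)$ has a kernel. Being Fredholm of index zero on $D$ by~\eqref{norm}, $\cA_{N,\vartheta}$ therefore has a kernel at some point of $D$.
\end{proof}

\subsection{Proof of the viscous instability (Proposition~\ref{propmode})}\label{viscous}
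We fix $m$, $N$ and $\sigma_0$ as in Lemma~\ref{lemrayleigh}.

\subsubsection{An indefinite Lyapunov functional}
We use a classical construction (see~\cite{dk}). Fix $\vartheta$, let $\mathcal B_\vartheta=\Lambda_\vartheta-\sigma_0$, and let $\Pi_\pm$ be its spectral projectors for the right and left half-planes. The rank of $\Pi_+$ is finite. The self-adjoint operator
\[
J=2\sigma_0\int_0^\infty\Big((e^{-t\mathcal B_\vartheta}\Pi_+)^*e^{-t\mathcal B_\vartheta}\Pi_+-(e^{t\mathcal B_\vartheta}\Pi_-)^*e^{t\mathcal B_\vartheta}\Pi_-\Big)dt
\]
satisfies $J\mathcal B_\vartheta+\mathcal B_\vartheta^*J=2\sigma_0(\Pi_+^*\Pi_++\Pi_-^*\Pi_-)\ge\sigma_0$. Modulo compact operators, $e^{t\mathcal B_\vartheta}\Pi_-$ is $e^{-\sigma_0t}$ times a unitary operator. So $J+\Id$ is compact.

The inequality persists, with $\sigma_0/2$ on the right, if $\vartheta$ is moved slightly and $J+\Id$ is replaced by a nearby self-adjoint operator of finite rank with range in $C_c^\infty(]0,\infty[)$. A partition of unity then gives a smooth, $2\pi$-periodic, self-adjoint family $J_\vartheta$ such that
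\begin{equation}\label{lyap}
J_\vartheta\mathcal B_\vartheta+\mathcal B_\vartheta^*J_\vartheta\ge\sigma_0/2,
\end{equation}
and such that $J_\vartheta+\Id$ takes its values in a fixed finite-dimensional subspace of $C_c^\infty(]0,\infty[)$. Testing~\eqref{lyap} on the eigenvector given by Lemma~\ref{lemrayleigh} shows that the form $\langle J_\vartheta\omega,\omega\rangle$ takes positive values. By density it does so on $C_c^\infty(]0,\infty[)$.

\subsubsection{Growth in two dimensions}
After a Fourier transform in $x_3$, equation~\eqref{linU} becomes a family of equations in $L^2(\R^2;\C^3)$, indexed by $k=\xi_3$. Let $S_k(t,s)$ be their solution operators. For $k=0$, consider a horizontal, divergence free solution $y$ with vorticity $\ell^{-2}\omega(\tau,r/\ell)e^{im\arg x_h}$, where $\tau=\log t$. By~\eqref{profile},
\[
\partial_\tau\omega=\mathcal D\omega+A'\Lambda_{\vartheta(\tau)}\omega,\qquad A'=\frac{mA}{N^2},\qquad\vartheta(\tau)=N\log N+\frac{N\tau}2,
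\]
where $\mathcal D=N^{-2}(\partial_r^2+r^{-1}\partial_r-m^2r^{-2})+\frac12r\partial_r+1$. We have $\re\langle\mathcal D\omega,\omega\rangle\le\frac12\|\omega\|_H^2$, and $(J_\vartheta+\Id)\mathcal D$ is bounded on $H$. So by~\eqref{lyap}, the function $I(\tau)=\langle J_{\vartheta(\tau)}\omega,\omega\rangle$ satisfies
\[
\frac{dI}{d\tau}\ge2A'\sigma_0I+\Big(\frac{A'\sigma_0}2-C\Big)\|\omega\|_H^2,
\]
with $C$ independent of $A$. We fix $A$ so that $A'\sigma_0\ge\max\{1,2C\}$.

Choose $\omega(0)\in C_c^\infty(]0,\infty[)$ with $I(0)>0$. The corresponding velocity $y(1)$ decays like $r^{-m-1}$ and belongs to $H^\infty(\R^2)$. We obtain $\|\omega(\tau)\|_H\ge ce^\tau$. By parabolic smoothing, $\|\omega(\tau)\|_H\le C\sqrt t\,\|\nabla y(t)\|_{L^2}\le C\|y(t/2)\|_{L^2}$ for $t\ge2$. Hence
\begin{equation}\label{growth}
\|S_0(t,1)\|\ge ct\quad\mbox{for }t\ge1.
\end{equation}

\subsubsection{The fastest mode}
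Let $\lambda=e^{2\pi/N}$, so that $\lambda U(\lambda^2t,\lambda x_h)=U(t,x_h)$. The dilation $\mathcal Vg=\lambda g(\lambda\,\cdot)$ is unitary on $L^2(\R^2;\C^3)$, and $\mathcal T=\mathcal VS_0(\lambda^2,1)$ satisfies $\mathcal T^n=\mathcal V^nS_0(\lambda^{2n},1)$. We define $\alpha$ by writing the spectral radius of $\mathcal T$ as $\lambda^{2\alpha}$. Then $\alpha\ge1$ by~\eqref{growth}. The spectral radius formula and the scaling give
\begin{equation}\label{S0}
\|S_0(t,s)\|\le C(t/s)^{\alpha+\frac18}\quad\mbox{for }0<s\le t.
\end{equation}

The symbol of $\PP\dive$ being Lipschitz, $e^{k^2(t-s)}S_k(t,s)$ solves the equation for $k=0$ perturbed by an operator of norm at most $C|k|t^{-\frac12}$. By~\eqref{S0} and Gronwall's lemma,
\[
\|S_k(t,s)\|\le C(t/s)^{\alpha+\frac18}\exp\big(C|k|\sqrt{t-s}-k^2(t-s)\big)\le C(t/s)^{\alpha+\frac18}.
\]
Plancherel's theorem gives the first statement of the proposition.

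By Duhamel's formula, $S_0(\lambda^2,1)-e^{(\lambda^2-1)\Delta_h}$ is a norm convergent integral of compact operators, because $U$ and the symbol of $e^{t\Delta_h}\PP\dive$ vanish at infinity in $\R^2$. So $\mathcal T$ is a compact perturbation of a contraction. It therefore has an eigenvalue $\mu$ with $|\mu|=\lambda^{2\alpha}$. The solution $\Phi$ issued at time $1$ from an eigenvector satisfies $\mathcal V\Phi(\lambda^2t)=\mu\Phi(t)$, and this relation extends it to all $t>0$. With parabolic smoothing, it gives $\|\Phi(t)\|_{\dot H^j}\le C_jt^{\alpha-\frac j2}$ for $j\ge0$. Duhamel's formula from time $0$ then gives
\[
\|\Phi(t)\|_{\dot H^{-1}}\le C\int_0^t\|U(s)\|_{L^\infty}\|\Phi(s)\|_{L^2}\,ds\le Ct^{\alpha+\frac12}.
\]
Finally $\dive_h\Phi^h$ solves the heat equation, and $\partial_t\Phi^3+U\cdot\nabla\Phi^3=\Delta_h\Phi^3$. Both vanish, because $\Phi(t)\to0$ in $L^2$ as $t\to0$. We take for $\varphi$ the real or the imaginary part of $\Phi$. \qed

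\section{Estimates on the linearized equation}\label{seclin}

\subsection{The estimate on a slab (Proposition~\ref{propslab})}
Let $\QQ=\Id-\PP=\nabla\Delta^{-1}\dive$. Since $\QQ\dive F$ depends only on the symmetric part of $F$, the system $(L)$ reads
\[
\partial_ty+a\cdot\nabla y-\Delta y=-y\cdot\nabla b+\QQ\dive F+f,\qquad F=(a+b)\otimes y.
\]
Note that $\dive F=y\cdot\nabla(a+b)$, and that $[F]\le CKt^{-\frac12}[y]$ by~\eqref{ab}.

We multiply by $\chi^p|y|^{p-2}y$ and integrate. When $p=4/3$, we first replace $|y|^{p-2}$ by $(|y|^2+\delta)^{\frac{p-2}2}$ and then let $\delta\to0$. The function $\chi^p$ is smooth, and $L^{-2}\le K/(L\sqrt t)$. Setting $\mathcal N=\int\chi^p|y|^{p-2}|\nabla y|^2\,dx$, we get
\begin{equation}\label{Lp}
\frac1p\frac d{dt}\|\chi y\|_{L^p}^p+(p-1)\mathcal N\le\frac{CK}{\sqrt t}[y]^p+CL[f][y]^{p-1}+\int\chi^p|y|^p|\nabla b|\,dx+\mathcal P,
\end{equation}
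where $\mathcal P=\int\chi^p|y|^{p-2}y\cdot\QQ\dive F\,dx$.

We split $F=F_1+F_2$ with $F_1=\zeta((x_3-z)/3L)F$, and accordingly $\mathcal P=\mathcal P_1+\mathcal P_2$. Then $\|F_1\|_{L^p}\le CL^{\frac1p}[F]$, and $F_1=F$ near the support of $\chi$. Away from the origin, the kernel of $\QQ\dive$ is bounded by $C|x|^{-4}$, whose integral in $x_h$ is $Cx_3^{-2}$. So for $|x_3-z|\le2L$, Young's and H\"older's inequalities give
\[
\|\QQ\dive F_2(\cdot,x_3)\|_{L^p_h}\le C\int_{|x_3'-z|\ge3L}\frac{\|F(\cdot,x_3')\|_{L^p_h}}{|x_3'-z|^2}\,dx_3'\le\frac CL[F].
\]
Hence $|\mathcal P_2|\le C[F][y]^{p-1}\le CKt^{-\frac12}[y]^p$.

We shall also use the following remark. For a field $v$, let $g(x_h)$ be the mean value of $|\nabla v(x_h,\cdot)|$ on $[z-2L,z+2L]$, and let $g_0=4L\|\partial_3\nabla v\|_{L^\infty}$. Then
\begin{equation}\label{split}
|\nabla v(x)|\le g(x_h)+g_0\ \mbox{ on the support of }\chi,\qquad\|g\|^2_{L^2_h}+g_0\le C\beta_{L,z}(v).
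\end{equation}
Finally we set $G=(\chi|y|)^{\frac p2}$, so that $\|G\|_{L^2}^2=\|\chi y\|_{L^p}^p$ and $\|\nabla_hG\|_{L^2}^2\le\mathcal N$.

$\bullet$ \emph{The case $p=2$.} We have $\QQ\dive F_1=\nabla\pi$ with $\|\pi\|_{L^2}\le C\|F_1\|_{L^2}$. As $y$ is divergence free,
\[
|\mathcal P_1|=\Big|\int\pi\,y^3\,\partial_3(\chi^2)\,dx\Big|\le C[F][y].
\]
We apply~\eqref{split} to $b-w$. By Ladyzhenskaya's inequality on each slice and Sobolev's inequality in $\R^3$,
\[
\begin{aligned}
\int\chi^2|y|^2|\nabla b|\,dx&\le C\|g\|_{L^2_h}\|G\|_{L^2}\|\nabla_hG\|_{L^2}+g_0\|G\|_{L^2}^2+C\|\nabla w\|_{L^3}\|G\|_{L^2}\|\nabla(\chi y)\|_{L^2}\\
&\le\frac12\mathcal N+C\gamma_{L,z}\|G\|_{L^2}^2+\frac CL[y]^2.
\end{aligned}
\]
We insert these bounds in~\eqref{Lp} and multiply by $2/L$.

$\bullet$ \emph{The case $p=4/3$.} We use Calder\'on's commutator theorem~\cite{calderon}: if $\mathcal M$ is a Fourier multiplier which is homogeneous of degree zero and smooth away from the origin, if $\chi$ is Lipschitz and if $1<p<\infty$, then
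\[
\|\chi\mathcal M\partial_jF-\mathcal M(\chi\partial_jF)\|_{L^p}\le C\|\nabla\chi\|_{L^\infty}\|F\|_{L^p}.
\]
As $\QQ$ is bounded on $L^p$, it gives
\[
\|\chi\QQ\dive F_1\|_{L^p}\le C\|\chi\,y\cdot\nabla(a+b)\|_{L^p}+CL^{\frac1p-1}[F].
\]
We apply~\eqref{split} to $a$ and to $b$, and denote by $g$ and $g_0$ the sums of the two contributions. Since $\|\chi y\|_{L^p}^{p-1}=\|G\|_{L^2}^{1/2}$,
\[
\int\chi^p|y|^p|\nabla b|\,dx+|\mathcal P_1|\le C\|G\|_{L^2}^{\frac12}\|g\|_{L^2_h}\|\chi y\|_{L^{4/3}_vL^4_h}+Cg_0\|G\|_{L^2}^2+C[F][y]^{p-1}.
\]
On each slice, the Gagliardo-Nirenberg inequality gives
\[
\|\chi y\|_{L^4_h}=\|G\|_{L^6_h}^{\frac32}\le C\|G\|_{L^2_h}^{\frac12}\|\nabla_hG\|_{L^2_h}.
\]
By H\"older's inequality in $x_3$, we get $\|\chi y\|_{L^{4/3}_vL^4_h}\le C\|G\|_{L^2}^{1/2}\|\nabla_hG\|_{L^2}$. Therefore
\[
\int\chi^p|y|^p|\nabla b|\,dx+|\mathcal P_1|\le\frac13\mathcal N+C\gamma_{L,z}\|G\|_{L^2}^2+\frac{CK}{\sqrt t}[y]^p,
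\]
and~\eqref{Lp} gives the result. \qed

\subsection{The estimate over all scales (Proposition~\ref{proplong})}
Let $t_j=K^{-16j}t$, $L_j=K^3\sqrt{t_j}$ and $I_j=[t_{j+1},t_j]$. We use Proposition~\ref{propslab} on $I_j$ with $L=L_j$. By~\eqref{window} and Gronwall's lemma, for $t'\in I_j$ and all $z$,
\[
\frac1{L_j}\|\chi_{L_j,z}\,y(t')\|_{L^p}^p\le e^{CB}\Big([y(t_{j+1})]^p+\int_{I_j}\Big(\frac K{L_j\sqrt s}[y]^p+[f][y]^{p-1}\Big)ds\Big).
\]
If $p=4/3$, we take the supremum in $z$ and write $\|\cdot\|_j=\|\cdot\|_{p,L_j}$. If $p=2$, we integrate in $z$ and write $\|\cdot\|_j=\|\cdot\|_{L^2}$; indeed the integrals in $z$ of $L^{-1}\|\chi_{L,z}y\|_{L^2}^2$ and of $[y]^2_{2,L,z}$ are fixed multiples of $\|y\|_{L^2}^2$. In both cases $\mathcal Y=\sup_{I_j}\|y\|_j$ is finite, and
\[
\mathcal Y^p\le e^{CB}\Big(\|y(t_{j+1})\|_j^p+K^{-2}\mathcal Y^p+\mathcal Y^{p-1}\int_{I_j}\|f\|_j\,ds\Big).
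\]
If $C_1$ is large, the middle term is absorbed by the left-hand side. Let $\|f\|$ denote the norm of $f$ in $X^{4/3}$ or in $L^2$, according to the case. Using~\eqref{mono} when $p=4/3$, and increasing $C_1$ if necessary, we obtain
\[
\|y(t_j)\|_j\le K\Big(\|y(t_{j+1})\|_{j+1}+\int_{I_j}\|f(s)\|\,ds\Big).
\]
We iterate this inequality. By assumption $K^j\|y(t_j)\|_j=O(K^{-3j})$ tends to zero, so
\[
\|y(t)\|_0\le\sum_{j\ge0}K^{j+1}\int_{I_j}\|f(s)\|\,ds.
\]
Since $K^j\le(t/s)^{\frac1{16}}$ on $I_j$, the proposition follows. \qed

\begin{thebibliography}{99}

\bibitem{abc} D. Albritton, E. Bru\'e and M. Colombo, Non-uniqueness of Leray solutions of the forced Navier-Stokes equations, {\it Ann. of Math.} {\bf 196} (2022).

\bibitem{agkr} D. Albritton, J. Guillod, M. Korobkov and X. Ren, Forward self-similar solutions to the 2D Navier-Stokes equations, arXiv:2601.03161.

\bibitem{bcg} H. Bahouri, J.-Y. Chemin and I. Gallagher, On the stability of global solutions to the three-dimensional Navier-Stokes equations, {\it J. \'Ec. polytech. Math.} {\bf 5} (2018).

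\bibitem{bss} T. Barker, G. Seregin and V. \v Sver\'ak, On stability of weak Navier-Stokes solutions with large $L^{3,\infty}$ initial data, {\it Comm. Partial Differential Equations} {\bf 43} (2018).

\bibitem{cijp} M. Cadiot, A. Ionescu, H. Jia and S. Palasek, On the non-uniqueness of solutions of the axi-symmetric swirl-free Navier-Stokes equations, II, arXiv:2611.27984.

\bibitem{calderon} A. P. Calder\'on, Commutators of singular integral operators, {\it Proc. Nat. Acad. Sci. U.S.A.} {\bf 53} (1965).

\bibitem{cg} J.-Y. Chemin and I. Gallagher, Large, global solutions to the Navier-Stokes equations, slowly varying in one direction, {\it Trans. Amer. Math. Soc.} {\bf 362} (2010).

\bibitem{cgm} J.-Y. Chemin, I. Gallagher and C. Mullaert, The role of spectral anisotropy in the resolution of the three-dimensional Navier-Stokes equations, arXiv:1205.6992.

\bibitem{cgp} J.-Y. Chemin, I. Gallagher and M. Paicu, Global regularity for some classes of large solutions to the Navier-Stokes equations, {\it Ann. of Math.} {\bf 173} (2011).

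\bibitem{cgz} J.-Y. Chemin, I. Gallagher and P. Zhang, Sums of large global solutions to the incompressible Navier-Stokes equations, {\it J. reine angew. Math.} {\bf 681} (2013).

\bibitem{cz} J.-Y. Chemin and P. Zhang, Remarks on the global solutions of 3-D Navier-Stokes system with one slow variable, {\it Comm. Partial Differential Equations} {\bf 40} (2015).

\bibitem{dk} Ju. L. Daleckii and M. G. Krein, {\it Stability of solutions of differential equations in Banach space}, American Mathematical Society, 1974.

\bibitem{fk} H. Fujita and T. Kato, On the Navier-Stokes initial value problem I, {\it Arch. Rational Mech. Anal.} {\bf 16} (1964).

\bibitem{gallagher} I. Gallagher, The tridimensional Navier-Stokes equations with almost bidimensional data: stability, uniqueness and life span, {\it Internat. Math. Res. Notices} (1997).

\bibitem{gip} I. Gallagher, D. Iftimie and F. Planchon, Asymptotics and stability for global solutions to the Navier-Stokes equations, {\it Ann. Inst. Fourier} {\bf 53} (2003).

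\bibitem{grenier} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, {\it Comm. Pure Appl. Math.} {\bf 53} (2000).

\bibitem{iftimie} D. Iftimie, The 3D Navier-Stokes equations seen as a perturbation of the 2D Navier-Stokes equations, {\it Bull. Soc. Math. France} {\bf 127} (1999).

\bibitem{js} H. Jia and V. \v Sver\'ak, Are the incompressible 3d Navier-Stokes equations locally ill-posed in the natural energy space?, {\it J. Funct. Anal.} {\bf 268} (2015).

\bibitem{kt} H. Koch and D. Tataru, Well-posedness for the Navier-Stokes equations, {\it Adv. Math.} {\bf 157} (2001).

\bibitem{lr} P.-G. Lemari\'e-Rieusset, {\it Recent developments in the Navier-Stokes problem}, Chapman \& Hall/CRC, 2002.

\bibitem{lpz} Y. Liu, M. Paicu and P. Zhang, Global well-posedness of 3-D anisotropic Navier-Stokes system with small unidirectional derivative, arXiv:1905.00156.

\bibitem{lz} Y. Liu and P. Zhang, Global solutions of 3-D Navier-Stokes system with small unidirectional derivative, arXiv:1812.00305.

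\bibitem{ms} L. D. Meshalkin and Ya. G. Sinai, Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid, {\it J. Appl. Math. Mech.} {\bf 25} (1961).

\bibitem{vishik} M. Vishik, Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid, Parts I and II, arXiv:1805.09426 and arXiv:1805.09440.

\end{thebibliography}

\end{document}
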